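\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Schwarz Symmetrization and Pointwise Comparison \\ for Elliptic Equations
whose Nonlinearity \\ Is Not Increasing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the Schwarz symmetrization of a solution of $-\Delta_p u=f(u)$
pointwise by a radial solution of the same equation in the ball of equal
measure, without assuming that $f$ is nondecreasing. For the Laplacian in the
plane, the bound holds in every bounded open set and for every nonincreasing
$f\ge0$. For solutions with convex level sets and $p\le n$ it requires no
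monotonicity, in the plane and, under central symmetry, in every dimension. As an
application we prove the Flucher--Rumpf inequality for convex planar domains.
An example shows that the bound is false for general domains and general
$f>0$.
\end{abstract}

\section{Introduction}

This paper concerns the superlevel sets of nonnegative solutions of the
Dirichlet problem
\begin{equation*}
\left\{\begin{array}{rcll}
-\Delta_p u&=&f(u)&\text{in }\Omega\\[2pt]
u&=&0&\text{on }\partial\Omega,
\end{array}\right.\tag{${\rm P}_\Omega$}
\end{equation*}
where $\Omega\subset\mathbb R^n$ is open and bounded, $n\ge2$ and $p>1$. Let
$B=B_R$ be the ball centered at the origin with $|B|=|\Omega|$. The standing
hypotheses are:

\medskip
\noindent(F1) $f:[0,\infty)\to[0,\infty)$ is locally Lipschitz;\\
(F2) $f(t)\le\alpha t^{p-1}+\beta$, where $\alpha$ is smaller than the first
Dirichlet eigenvalue of $-\Delta_p$ in $B$.

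\medskip
Write $u^\sharp$ for the Schwarz symmetrization of $u$, and $U_B$ for the
pointwise supremum of the radial solutions of $({\rm P}_B)$. The inequality under
study is
\begin{equation}\label{main}
u^\sharp\le U_B\quad\text{in }B,
\end{equation}
that is, $|\{u>t\}|\le|\{U_B>t\}|$ for every $t$. The main theorem of Bonorino
and Montenegro \cite[Theorem 5.1]{BM} gives \eqref{main}, for a wide class of
operators, when $f$ is \emph{nondecreasing}. For other $f$ they prove
$\max u\le\max U_B$ if $f(t)/t^{p-1}$ is decreasing \cite[Theorem 3.1]{BM}, and
they obtain \eqref{main} in some cases where the first eigenvalue of $\Omega$
is large. Our purpose is to remove the monotonicity hypothesis.

\medskip
The main result, Theorem \ref{plane}, states that \emph{if $n=p=2$, then
\eqref{main} holds for every bounded open set and every nonincreasing $f$}. For
smooth data the inequality is strict unless $\Omega$ is a disc. The theorem
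covers the linear equation with absorption
\begin{equation}\label{linear}
-\Delta u+cu=1,\qquad c>0,
\end{equation}
for which one takes $f(t)=(1-ct)_+$.

In Theorem \ref{convex} we prove \eqref{main} for \emph{every} $f$ satisfying
(F1) and (F2), when $1<p\le n$ and $u$ has convex superlevel sets and no
critical points below its maximum. For $n=2$ nothing else is required. For
$n\ge3$ we assume that the superlevel sets are centrally symmetric, and we use
the logarithmic Brunn--Minkowski inequality, proved in the recent preprint
\cite{OAI}. The same argument shows that the disc has the least Bernoulli
constant among convex planar domains of given area (Corollary \ref{FRcor}).

\medskip
One would like \eqref{main} for all domains and all $f$. That statement is
false: in Theorem \ref{counter} we find, for $p=2$ and every $n\ge2$, a smooth
positive $f$ and an annulus for which $\max u/\max U_B$ is arbitrarily large.
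We do not know whether Theorem \ref{plane} holds in arbitrary domains for
$n\ge3$, for $p\ne2$, or for all $f$ such that $f(t)/t$ is decreasing.

\medskip
Pointwise comparison by symmetrization goes back to Talenti \cite{T1,T2}. For
the Laplacian and nondecreasing $f$, inequalities like \eqref{main} are due to
Bandle \cite{Ba} and Lions \cite{Li}. Talenti's theorem has recently been made
quantitative in \cite{ABMP}, and with the sharp exponent in \cite{ALM}. When
there is an absorption term, as in \eqref{linear}, the known pointwise bounds
discard it or change the coefficients of the radial problem \cite{T1,HR}. If
the term is kept, one obtains a comparison of concentrations, that is, of
integrals over concentric balls \cite{ATL,ATLM,Va}. We have not found
\eqref{main} in the literature even for \eqref{linear}.

There is an obstruction. The classical proofs use the operator only through a
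lower ellipticity bound, and in that generality \eqref{main} fails for every
strictly decreasing $f>0$ (Remark \ref{twoop}). Our proof of Theorem
\ref{plane} uses the curvature of the level lines. Two of its ingredients are
classical: the relation between $\log|\nabla u|$ and the angle of $\nabla u$,
used for instance in \cite{Al}, and the function $|\nabla u|^2+2\int_0^uf$ of
the theory of maximum principles \cite{Sp}. In the harmonic case, Djit\'e and
Seck \cite{DS} estimate areas by combining the total curvature of the level
lines with Jensen's inequality, and they also apply the Pohozaev identity to
the Bernoulli problem. The new ingredient here is the monotone quantity
\eqref{X}.

\medskip
Section \ref{PR} collects facts about level sets and convex bodies. Section
\ref{RC} reduces \eqref{main} to a pair of differential inequalities. These
are proved in Section \ref{PL} for planar domains and in Section \ref{CV} for
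convex level sets. Section \ref{BC} treats the Bernoulli constant, and Section
\ref{CE} contains the counterexamples. Some elementary inequalities are left to
the Appendix.

\section{Preliminary Results}\label{PR}

For a solution $u$ we write $M=\max u$, $g=|\nabla u|$, $F(t)=\int_0^tf$, and
$$D_t=\{u>t\},\qquad\Sigma_t=\partial D_t,\qquad
\mu(t)=|D_t|=\omega_n\rho(t)^n,$$
where $\omega_n$ is the volume of the unit ball. At a regular level $t$ we put
$\nu=-\nabla u/g$ and
$$V(t)=\int_{\Sigma_t}\frac1g .$$
Integrals over $\Sigma_t$ are taken with respect to $H^{n-1}$. Since we move
from the maximum towards the boundary, \emph{a dot always denotes $-d/dt$}. In
the plane $\kappa={\rm div}\,\nu$ is the curvature of the level lines, and
\begin{equation}\label{unn}
u_{\nu\nu}=\Delta u+\kappa g .
\end{equation}
A smooth bounded planar open set \emph{has no holes} if it is a finite union of
Jordan domains with disjoint closures.

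\begin{remark}\label{cp}
Let $p=2$ and let $f$ be nonincreasing, extended by $f(0)$ to $t<0$. Testing
with the positive part of a difference shows that a subsolution lies below a
supersolution if it does so on the boundary. In particular $({\rm P}_\Omega)$
has exactly one solution, and $U_B$ is the solution of $({\rm P}_B)$.
\end{remark}

In the next two lemmas $n=p=2$, $f$ is smooth, positive and nonincreasing, and
$u$ solves $({\rm P}_D)$ in a smooth bounded open set $D$. Thus
$u\in C^\infty(\overline D)$. Almost every level is regular by Sard's theorem,
and the level $0$ is regular by Hopf's lemma.

\begin{lemma}\label{basic}
The function $\mu$ is absolutely continuous on $[0,M]$, $\mu(M)=0$, and
$\dot\mu=V\ge4\pi/f(t)$ almost everywhere. If $D$ has no holes, then
$\int_{\Sigma_t}\kappa\ge2\pi$ for every regular $t\in[0,M)$.
\end{lemma}
\begin{proof}
Almost everywhere on $\{g=0\}$ we have $D^2u=0$, whereas $\Delta u<0$. So this
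set is null, and the coarea formula gives the absolute continuity and
$\dot\mu=V$. By the isoperimetric and Cauchy--Schwarz inequalities,
$$4\pi\mu\le H^1(\Sigma_t)^2\le V\int_{\Sigma_t}g=V\int_{D_t}f(u)\,dx
\le Vf(t)\mu .$$
If $D$ has no holes, each component of $\Sigma_t$ is a Jordan curve whose
interior lies in $D$. There $u>t$ by the minimum principle. Hence $\nu$ is the
outer normal of that curve, and $\kappa$ has integral $2\pi$ along it.
\end{proof}

The second lemma says that the part of a level line where the gradient is large
has nonpositive total curvature.

\begin{lemma}\label{tail}
Let $P=g^2+2F(u)$. Let $\chi$ be bounded, nondecreasing and left continuous,
with $\chi=0$ on $(-\infty,c]$ for some $c>2F(M)$. Then, for every regular $t$,
$$\int_{\Sigma_t}\kappa\,\chi(P)\le0 .$$
\end{lemma}
\begin{proof}
By approximation we may take $\chi$ smooth. Where $g\ne0$ put
$$Y=\frac{\nabla P}{2g^2}=\frac{D^2u\,\nabla u-\Delta u\,\nabla u}{g^2}.$$
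If $\vartheta$ is a local determination of the angle of $\nabla u$, then
$\nabla\vartheta=(u_1\nabla u_2-u_2\nabla u_1)/g^2$, and so
$Y=(-\vartheta_2,\vartheta_1)$. Thus ${\rm div}\,Y=0$. Also
$Y\cdot\nu=-\kappa$ by \eqref{unn}. At critical points $P\le2F(M)$, so
$\chi(P)Y$ extends by zero to a smooth field on $\overline D$. Therefore
$$-\int_{\Sigma_t}\kappa\,\chi(P)=\int_{D_t}{\rm div}(\chi(P)Y)\,dx
=\int_{D_t}\chi'(P)\frac{|\nabla P|^2}{2g^2}\,dx\ge0.\qedhere$$
\end{proof}

Finally, we say that a convex body $K$ with $|K|=\omega_n\rho^n$ has
\emph{property} (G) if for each $\theta\in(0,1)$ there is $y\in K$ such that
\begin{equation}\label{G}
\int_{\partial K}\big((x-y)\cdot\nu\big)^\theta\ge n\omega_n\rho^{\,n-1+\theta}.
\end{equation}
For $n\ge3$ we use the inequality conjectured in \cite{BLYZ} and proved in
\cite{OAI}: if $K_0,K_1$ are origin-symmetric convex bodies with support
functions $h_0,h_1$, and $0<\theta<1$, then
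\begin{equation}\label{logBM}
\big|\{x:\ x\cdot\xi\le h_0(\xi)^{1-\theta}h_1(\xi)^\theta
\text{ for all }|\xi|=1\}\big|\ge|K_0|^{1-\theta}|K_1|^\theta .
\end{equation}

\begin{lemma}\label{Glemma}
A convex body $K$ of class $C^1$ has property {\rm(G)} if $n=2$, or if it is
centrally symmetric.
\end{lemma}
\begin{proof}
Let $n=2$ and suppose first that $K=-K$. Let $L$ be its perimeter and
$h=x\cdot\nu$. The values of $h$ lie between the inradius and the circumradius.
By Bonnesen's inequality \cite{Os}, these radii lie between the roots
$s_-\le s_+$ of $\pi s^2-Ls+|K|$. Now
$$\int_{\partial K}1=\pi(s_-+s_+),\qquad\int_{\partial K}h=2|K|=2\pi s_-s_+,$$
so $\int_{\partial K}\ell(h)=\pi s_+\ell(s_-)+\pi s_-\ell(s_+)$ for every affine
function $\ell$. The concave function $s^\theta$ lies above its chord over
$[s_-,s_+]$. Hence
$$\int_{\partial K}h^\theta\ge\pi\big(s_+s_-^\theta+s_-s_+^\theta\big)
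\ge2\pi(s_-s_+)^{(1+\theta)/2}=2\pi\rho^{1+\theta}.$$

For a general planar $K$ we use a device of Gage \cite{Ga}. For
$x\in\partial K$ let $[x,x^*]$ be the chord that bisects the area. The
continuous function $\det(\nu(x),\nu(x^*))$ changes sign when $x$ is replaced
by $x^*$, so some such chord has parallel tangents at its ends. Let $y$ be its
midpoint. Each half of $K$, together with its reflection through $y$, is a
convex body of area $|K|$ symmetric about $y$. Averaging \eqref{G} for these two
bodies gives \eqref{G} for $K$.

Now let $n\ge3$ and $K=-K$. Let $K'$ be the set in \eqref{logBM}, with $K_0$
the unit ball and $K_1=K$. By Minkowski's first inequality,
$$\int_{\partial K}(x\cdot\nu)^\theta\ge\int_{\partial K}h_{K'}(\nu)
\ge n|K|^{1-1/n}|K'|^{1/n}\ge n\omega_n\rho^{\,n-1+\theta}.\qedhere$$
\end{proof}

\section{Study of the radial problem}\label{RC}

Both comparison theorems rest on the following construction. The function
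$\gamma(t)$ is the slope, at the level $t$, of a radial subsolution.

\begin{lemma}\label{sub}
Assume {\rm(F1)}. Let $\rho:(0,M)\to(0,R]$ be nonincreasing, and let
$\gamma\in C^1(0,M)$ be positive with a finite limit $\gamma(M^-)$. Suppose that
\begin{equation}\label{pair}
\dot\rho\ge\frac1\gamma\quad\text{a.e.},\qquad
(p-1)\gamma^{p-1}\dot\gamma\le f(t)-\frac{n-1}{\rho}\,\gamma^{p-1}.
\end{equation}
Put $r(t)=R-\int_0^t1/\gamma$. Define $W=t$ on $\{|x|=r(t)\}$ and $W=M$ on
$\{|x|\le r(M)\}$. Then $r\ge\rho$, and $W$ is Lipschitz in $\overline B$ and
vanishes on $\partial B$. In $\{0<W<M\}$ we have $|\nabla W|=\gamma(W)$ and
$-\Delta_pW\le f(W)$. If $\gamma(M^-)=0$, then $W$ is a weak subsolution of
$({\rm P}_B)$.
\end{lemma}
\begin{proof}
Since $\rho$ is monotone, the first inequality gives
$\int_0^t1/\gamma\le R-\rho(t)$, that is, $r\ge\rho$. The second shows that
$\gamma$ is bounded. On the sphere of radius $r(t)$ we have $|\nabla W|=\gamma$
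and
$$-\Delta_pW=(p-1)\gamma^{p-1}\dot\gamma+\frac{n-1}{r}\gamma^{p-1}\le f(t).$$
If $\gamma(M^-)=0$, then $\nabla W$ is continuous in $B$. As $f(M)\ge0$, the
inequality then holds weakly in all of $B$.
\end{proof}

\begin{lemma}\label{above}
Assume {\rm(F1)} and {\rm(F2)}. If $W\ge0$ is a radial Lipschitz subsolution of
$({\rm P}_B)$ vanishing on $\partial B$, then some radial solution $U$ of
$({\rm P}_B)$ satisfies $U\ge W$.
\end{lemma}
\begin{proof}
Let $\tilde f(x,t)=f(\max\{t,W(x)\})$. By (F2), the energy associated with
$-\Delta_pU=\tilde f(x,U)$ is coercive, and it has a minimizer $U$ among the
radial functions of $W_0^{1,p}(B)$. Averaging test functions over rotations
shows that $U$ solves that equation. On $\{W>U\}$ we have $\tilde f(x,U)=f(W)$.
Testing with $(W-U)_+$ therefore gives $U\ge W$, and $U$ solves $({\rm P}_B)$.
\end{proof}

For the last lemma let $n=p=2$ and let $f$ be positive and nonincreasing. Denote
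by $U_{t,\rho}$ the solution of $-\Delta U=f(U)$ in $B_\rho$ with boundary value
$t$, and put
$$V^*(t,\rho)=\frac{2\pi\rho}{|U_{t,\rho}'(\rho)|}.$$

\begin{lemma}\label{mono}
The function $V^*(t,\rho)$ is nondecreasing in $\rho$.
\end{lemma}
\begin{proof}
The function $v_\rho(x)=U_{t,\rho}(\rho x)$ solves $-\Delta v=\rho^2f(v)$ in the
unit disc, so it increases with $\rho$ by Remark \ref{cp}. It remains to note
that $|U_{t,\rho}'(\rho)|/\rho=\int_0^1f(v_\rho(s))\,s\,ds$.
\end{proof}

\section{Comparison results in the plane}\label{PL}

In this section $n=p=2$. Until Theorem \ref{plane}, $f$ is smooth, positive and
nonincreasing, $D$ is a smooth bounded open set of area $\pi R^2$, and $u$
solves $({\rm P}_D)$. We first choose $\gamma$ so that the second relation in
\eqref{pair} is an equality.

\begin{lemma}\label{gamma}
There is a positive $\gamma\in C^1[0,M)$ such that
\begin{equation}\label{gam}
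\dot\gamma=\frac{f}{\gamma}-\frac1\rho,\qquad
F(M)-F(t)\le\gamma^2\le\frac{f^2\rho^2}{4}.
\end{equation}
\end{lemma}
\begin{proof}
For $e=\gamma^2$ the equation is $\dot e=2f-2\sqrt e/\rho$, and its right side
is decreasing in $e$. Put $e_-=F(M)-F(t)$ and
$e_+=f^2\rho^2/4=f^2\mu/(4\pi)$. Since $\dot f\ge0$, Lemma \ref{basic} gives
$\dot e_+\ge f=\dot e_-$. Both functions vanish at $M$, so $e_-\le e_+$. The
right side of the equation equals $f$ at $e_+$. Hence $e_+$ is a supersolution
and $e_-$ is a subsolution.

Take $t_j\uparrow M$, and let $e_j$ be the solution on $[0,t_j]$ with
$e_j(t_j)=e_-(t_j)$. Then $e_-\le e_j\le e_{j+1}\le e_+$ on $[0,t_j]$, and the
limit of the $e_j$ is the required solution.
\end{proof}

The main step is the first relation in \eqref{pair}.

\begin{lemma}\label{key}
If $D$ has no holes, then for every regular $t_0\in[0,M)$,
$$V(t_0)\ge\frac{2\pi\rho(t_0)}{\gamma(t_0)} .$$
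Equality holds only if $D_{t_0}$ is a disc.
\end{lemma}
\begin{proof}
\emph{Part 1: the weights.} Put $k=f\rho/\gamma$. By \eqref{gam},
$$k\ge2,\qquad\rho\gamma\,\dot\gamma=(k-1)\gamma .$$
Let $b$ solve the linear problem
\begin{equation}\label{b}
\rho\gamma\,\dot b=\gamma-(k-2)b\quad\text{on }[t_0,M),\qquad b(t_0)=\gamma(t_0).
\end{equation}
Then
\begin{equation}\label{bg}
\frac{d}{dt}(b-\gamma)=\frac{k-2}{\rho\gamma}\big((b-\gamma)+2\gamma\big),
\qquad(b\gamma)^{\textstyle\cdot}=\frac{\gamma+b}{\rho}.
\end{equation}
The first equation gives $b\ge\gamma$. The second then gives
$0<b\gamma\le\gamma(t_0)^2$.

Let $s=\gamma/b\in(0,1]$, and let $z_0=z_0(t)$ be the positive solution of
$1-(1+s)z=\frac35e^{-2z}$. By Lemma \ref{elem},
\begin{equation}\label{z0}
\tfrac12\log2<z_0<1,\qquad\tfrac65e^{-2z_0}<1+s,\qquad6e^{-2z_0}\le1+3s .
\end{equation}
Define
$$\psi(z,t)=\left\{\begin{array}{ll}
b-(\gamma+b)z&\text{if }z\le z_0,\\[3pt]
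\frac35\,b\,e^{-2z}&\text{if }z>z_0 .
\end{array}\right.$$
This function is positive and decreasing in $z$. It is locally Lipschitz, since
for $z\ge0$ it is the maximum of the two expressions. At $z=z_0$, derivatives of
$\psi$ will mean those of the first expression. From now on $\psi$ is evaluated
at
$$z=\log\frac{g}{\gamma(u)},\qquad t=u .$$
We shall prove that, on the set of regular levels,
\begin{equation}\label{X}
X(t)=\int_{\Sigma_t}g\,\psi\;-\;2\pi\rho\,b\gamma
\end{equation}
is nonincreasing in $t$.

\medskip
\noindent\emph{Part 2: the derivative of $X$.} Write
$\dot\psi=-\partial_t\psi$, with $z$ fixed. We have
$\nabla g\cdot\nabla u/g=u_{\nu\nu}=\kappa g-f$, so almost everywhere
\begin{equation}\label{div}
{\rm div}(-\psi\nabla u)=f(\psi+\psi_z)-\kappa g\,\psi_z
+g^2\Big(\dot\psi-\psi_z\frac{\dot\gamma}{\gamma}\Big).
\end{equation}
On the set $\{z=z_0\}$ this is correct because the two expressions for $\psi$,
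as functions of $x$, have the same gradient almost everywhere on it.

Let $t_0\le t_1<t_2<M$ be regular. The divergence theorem applies to
\eqref{div} in $\{t_1<u<t_2\}$, even if this set contains critical points.
Indeed, replacing $z$ by $\max\{z,-L\}$ makes the field Lipschitz. As
$L\to\infty$, the term $f\psi$ increases. The other terms stay uniformly bounded,
because $\kappa g$, $\psi_z$ and $g^2z$ are bounded, and they converge almost
everywhere, because $g>0$ almost everywhere.

By Lemma \ref{basic} and \eqref{bg}, the function $2\pi\rho\,b\gamma$ is locally
absolutely continuous, and its dot derivative is
$b\gamma V/\rho+2\pi(\gamma+b)$. The coarea formula now gives
\begin{equation}\label{evol}
X(t_1)-X(t_2)=\int_{t_1}^{t_2}\Big[\int_{\Sigma_t}\Gamma
+\int_{\Sigma_t}\kappa\,(-\psi_z)-2\pi(\gamma+b)\Big]dt,
\end{equation}
where
$$\Gamma=\frac fg(\psi+\psi_z)+g\Big(\dot\psi-\psi_z\frac{\dot\gamma}\gamma\Big)
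-\frac{b\gamma}{\rho g}.$$
Since $g=\gamma e^z$, this reads
\begin{equation}\label{Gamma}
\rho\,\Gamma=e^{-z}\big[k(\psi+\psi_z)-b\big]
+e^{z}\big[\rho\gamma\,\dot\psi-(k-1)\psi_z\big].
\end{equation}

\medskip
\noindent\emph{Part 3: the curvature term.} Fix a regular $t$. On $\Sigma_t$,
$z$ is an increasing function of $P=g^2+2F(t)$. We can therefore write
$-\psi_z=\gamma+b-\chi(P)$, where $\chi=0$ for $z\le z_0$ and
$\chi=b(1+s-\frac65e^{-2z})$ for $z>z_0$. By \eqref{z0}, $\chi$ is
nondecreasing. By \eqref{z0} and \eqref{gam}, the value of $P$ that corresponds
to $z_0$ is
$$\gamma^2e^{2z_0}+2F(t)>2\gamma^2+2F(t)\ge2F(M).$$
Lemmas \ref{tail} and \ref{basic} give
$$\int_{\Sigma_t}\kappa\,(-\psi_z)\ge(\gamma+b)\int_{\Sigma_t}\kappa
\ge2\pi(\gamma+b).$$

\medskip
\noindent\emph{Part 4: $\Gamma\ge0$.} Suppose first that $z\le z_0$. Then
$\psi+\psi_z=-\gamma-(\gamma+b)z$ and, by \eqref{b},
$$\rho\gamma\,\dot\psi-(k-1)\psi_z=k\gamma+b-\big(k\gamma-(k-2)b\big)z .$$
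Put $A=\sinh z-ze^{-z}$ and $Q=z\cosh z-\sinh z$, so that $A+Q=z\sinh z$. Then
\eqref{Gamma} becomes
$$\rho\,\Gamma=-2k\gamma\,Q+2b\big[A+(k-2)\,z\sinh z\big].$$
For $z\le0$ every term is nonnegative, by Lemma \ref{elem}. For
$0\le z\le z_0<1$ the same lemma gives $A\ge2Q\ge0$. Using $\gamma\le b$ and
$k\ge2$, we get
$$\rho\,\Gamma\ge2b\big[(k-1)A-2Q\big]\ge0 .$$
Suppose now that $z>z_0$. Then $\psi_z=-2\psi$ and
$\rho\gamma\,\dot\psi=(s-k+2)\psi$. Hence, by \eqref{z0},
$$\rho\,\Gamma=be^{-z}\Big[\tfrac35s+\tfrac35k(1-e^{-2z})-1\Big]
\ge\tfrac15\,be^{-z}\big[1+3s-6e^{-2z}\big]\ge0 .$$

\medskip
\noindent\emph{Part 5: conclusion.} By \eqref{evol} and Parts 3 and 4,
$X(t_0)\ge X(t_2)$ for every regular $t_2\in(t_0,M)$. Since $\psi>0$,
$$X(t_2)\ge-2\pi\rho(t_2)\gamma(t_0)^2\longrightarrow0\quad\text{as }t_2\to M.$$
So $X(t_0)\ge0$. At $t_0$ we have $b=\gamma$. As $1-2z\le e^{-2z}$, it follows
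that $\psi\le be^{-2z}=b\gamma^2/g^2$ on $\Sigma_{t_0}$, with equality only where
$z=0$. Thus
$$2\pi\rho\,b\gamma\le\int_{\Sigma_{t_0}}g\,\psi\le b\gamma^2\,V(t_0),$$
which is the stated inequality. If equality holds, then $g\equiv\gamma$ on
$\Sigma_{t_0}$. In that case $H^1(\Sigma_{t_0})=\gamma V(t_0)=2\pi\rho$, and
$D_{t_0}$ is a disc.
\end{proof}

Next we allow holes. The result is an isoperimetric inequality for the gradient
on the boundary.

\begin{proposition}\label{bdry}
For every smooth bounded open set $D$ of area $\pi R^2$,
$$\int_{\partial D}\frac1{|\nabla u|}\ge V^*(0,R)
=\int_{\partial B}\frac1{|\nabla U_B|},$$
with equality only if $D$ is a disc.
\end{proposition}
\begin{proof}
Suppose that $D$ has no holes. Since $\dot\rho=V/(2\pi\rho)$, Lemmas \ref{gamma}
and \ref{key} give \eqref{pair}, and $\gamma(M^-)=0$ by \eqref{gam}. The
subsolution $W$ of Lemma \ref{sub} lies below $U_B$, and both vanish on
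$\partial B$. Therefore $\gamma(0)=|W'(R)|\le|U_B'(R)|$. Lemma \ref{key} with
$t_0=0$ now gives the result, including the case of equality.

If $D$ has holes, let $\hat D\supset D$ be the set obtained by filling them, so
that $\partial\hat D\subsetneq\partial D$. Let $\pi\hat R^2$ be its area and let
$\hat u$ solve $({\rm P}_{\hat D})$. Then $u\le\hat u$ in $D$, and so
$|\nabla u|\le|\nabla\hat u|$ on $\partial\hat D$. By the first case and Lemma
\ref{mono},
$$\int_{\partial D}\frac1{|\nabla u|}>\int_{\partial\hat D}\frac1{|\nabla\hat u|}
\ge V^*(0,\hat R)\ge V^*(0,R).\qedhere$$
\end{proof}

\begin{theorem}\label{plane}
Let $\Omega\subset\mathbb R^2$ be a bounded open set, and let $f$ be
nonincreasing and satisfy {\rm(F1)}. Let $u\in W_0^{1,2}(\Omega)$ and
$U_B\in W^{1,2}_0(B)$ solve $-\Delta v=f(v)$ in $\Omega$ and in $B$. Then
$$u^\sharp\le U_B\quad\text{in }B .$$
If $\Omega$ is smooth and is not a disc, and $f$ is smooth and positive, then
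$u^\sharp<U_B$ in $B$.
\end{theorem}
\begin{proof}
Suppose first that $\Omega$ is smooth and that $f$ is smooth and positive. For
regular $t<M$, apply Proposition \ref{bdry} to $u-t$ in $D_t$, with the
nonlinearity $f(\cdot+t)$. This gives
$$\dot\mu(t)\ge V^*(t,\rho(t))\quad\text{for a.e. }t\in(0,M).$$
The distribution function $\mu_B$ of $U_B$ satisfies the same relation with
equality for $t<\max U_B$, and vanishes for larger $t$. By Lemma \ref{mono},
$\frac d{dt}(\mu-\mu_B)\le0$ almost everywhere on $\{\mu>\mu_B\}$. Both functions
are absolutely continuous and $\mu(0)=\mu_B(0)$. Hence $\mu\le\mu_B$, that is,
$u^\sharp\le U_B$.

If $\Omega$ is not a disc, Proposition \ref{bdry} is strict at the level $0$. So
$\mu(t)<\mu_B(t)$ for small $t>0$, and $U_B>t$ on $\partial B_{\rho(t)}$. What we
have just proved, applied in $D_t$, gives $u^\sharp\le U_{t,\rho(t)}$ in
$B_{\rho(t)}$. The strong maximum principle gives $U_{t,\rho(t)}<U_B$ there.
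Letting $t\to0$ we get $u^\sharp<U_B$ in $B$.

In the general case, take smooth open sets $\Omega_j\uparrow\Omega$ and smooth,
positive, nonincreasing $f_j$ converging uniformly to $f$. The corresponding
solutions $u_j$, extended by zero, are bounded in $W_0^{1,2}(\Omega)$. Every weak
limit solves $({\rm P}_\Omega)$, so $u_j\to u$ in $L^2$ by uniqueness. Likewise
the solutions in the discs $\Omega_j^\sharp$ converge to $U_B$. Symmetrization is
a contraction in $L^2$, so the inequality passes to the limit.
\end{proof}

\section{Estimates for solutions with convex level sets}\label{CV}

We return to general $n$, take $1<p\le n$, and assume no monotonicity of $f$.
Here $\gamma$ comes from the Pohozaev identity.

\begin{proposition}\label{poh}
Assume {\rm(F1)}. Let $u\in C(\overline\Omega)$ be positive in $\Omega$ and zero
on $\partial\Omega$. Suppose that in $\{0<u<M\}$ it is of class $C^2$, has no
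critical points and solves $-\Delta_pu=f(u)$, and that $g\to\tau\ge0$ uniformly
as $u\to M$. Suppose also that the sets $\overline{D_t}$, $0<t<M$, are convex and
have property {\rm(G)}. Then there is a positive $\gamma\in C^1(0,M)$ that
satisfies \eqref{pair} and $\gamma(M^-)=\tau$.
\end{proposition}
\begin{proof}
By the equation, the matrix field
$$T=\Big(\frac{g^p}p-F(u)\Big){\rm Id}-g^{p-2}\nabla u\otimes\nabla u$$
is divergence free in $\{0<u<M\}$. On $\Sigma_t$ it satisfies
$T\nu=-(\frac{p-1}pg^p+F(t))\nu$. Since $\int_{\Sigma_t}\nu=0$, the vector
$\int_{\Sigma_t}g^p\nu=\int_{\Sigma_t}(g^p-\tau^p)\nu$ does not depend on $t$. It
tends to $0$ as $t\to M$, because nested convex sets have bounded perimeters.
So it vanishes, and
$$S(t)=\int_{\Sigma_t}g^p\,(x-y)\cdot\nu$$
does not depend on $y$. Define $\gamma$ by $S=n\mu\gamma^p$. Taking $y\in D_t$,
we see that $\gamma^p$ is a weighted mean of $g^p$ over $\Sigma_t$. Thus
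$\gamma>0$ and $\gamma(M^-)=\tau$.

Put $I=n\omega_n\rho^{n-1}$, so that $\dot\rho=V/I$ and $S=I\rho\gamma^p$. Choose
$y$ as in \eqref{G} with $\theta=1/(p+1)$. By H\"older's inequality,
$$I^{p+1}\rho\le\Big(\int_{\Sigma_t}\big((x-y)\cdot\nu\big)^{\frac1{p+1}}
\Big)^{p+1}\le S\,V^p=I\rho\,\gamma^pV^p .$$
Hence $\sigma:=\gamma V/I\ge1$, which is the first inequality in \eqref{pair}.

Next, ${\rm div}(Tx)=\frac{n-p}pg^p-nF(u)$. We integrate this between two levels
and differentiate. With $G=\int_{\Sigma_t}g^{p-1}$, the result is
$$\frac{p-1}p\,\dot S=nf\mu-\frac{n-p}p\,G .$$
The H\"older and isoperimetric inequalities give
$G\ge I^pV^{1-p}=I\gamma^{p-1}\sigma^{1-p}$. Since $p\le n$ and $I/\mu=n/\rho$,
\begin{align*}
(p-1)\gamma^{p-1}\dot\gamma
&=f-\frac1\mu\Big[\frac{n-p}{np}\,G+\frac{p-1}p\,\gamma^pV\Big]\\
&\le f-\frac{\gamma^{p-1}}{\rho}\Big[\frac{n-p}{p}\,\sigma^{1-p}
+\frac{n(p-1)}p\,\sigma\Big].
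\end{align*}
The last bracket is increasing for $\sigma\ge1$ and equals $n-1$ at $\sigma=1$.
This proves the second inequality in \eqref{pair}.
\end{proof}

\begin{theorem}\label{convex}
Let $1<p\le n$ and let $f$ satisfy {\rm(F1)} and {\rm(F2)}. Let
$u\in C(\overline\Omega)$ be a positive weak solution of $({\rm P}_\Omega)$ whose
superlevel sets are convex and whose only critical points are its maximum
points. Suppose that $n=2$, or that the superlevel sets are centrally symmetric.
Then there is a radial solution $U$ of $({\rm P}_B)$ such that
$$u^\sharp\le U\le U_B\quad\text{in }B .$$
\end{theorem}
\begin{proof}
We have $u\in C^1(\Omega)$ by \cite{To}, and $u$ is $C^2$ where $g\ne0$ by
Schauder theory. Also $g\to0$ as $u\to M$. By Lemma \ref{Glemma}, Proposition
\ref{poh} applies with $\tau=0$. Lemma \ref{sub} gives a radial subsolution $W$
whose superlevel sets have radii $r(t)\ge\rho(t)$, so that $W\ge u^\sharp$. Lemma
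\ref{above} completes the proof.
\end{proof}

\begin{remark}
The hypotheses on the level sets and critical points hold if $\varphi(u)$ is
concave for some $\varphi$ with $\varphi'>0$. In convex domains this is known for
many nonlinearities, among them the logistic one for $p=2$; see \cite{BMS}.
Central symmetry enters only through property {\rm(G)}. It can be dropped if
\eqref{logBM} holds for bodies with centroid at the origin. The centered
inequality is the subject of the preprint \cite{LSX}, which we do not use.
\end{remark}

\section{A bound for the Bernoulli constant}\label{BC}

Let $\Omega$ be a bounded convex domain of class $C^1$. The interior Bernoulli
problem asks for a compact set $K\subset\Omega$ and a function $u$ such that
$$\Delta_pu=0\text{ in }\Omega\setminus K,\qquad u=0\text{ on }\partial\Omega,
\qquad u=1\text{ and }|\nabla u|=\tau\text{ on }\partial K .$$
The least $\tau$ for which a solution exists is the Bernoulli constant
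$\Lambda(\Omega)$. Flucher and Rumpf \cite{FR} asked whether
$\Lambda(\Omega)\ge\Lambda(B)$. This was proved in \cite{BS} with mean width in
place of volume, and in \cite{DK} for a different, variational constant. For
$n=p=2$ the question is stated as open in \cite{DS}, where
$\Lambda(\Omega)\ge0.9142\,\Lambda(B)$ is proved.

We need the following facts from \cite{HS}; see also \cite[Section 6]{BS}. The
constant $\Lambda(\Omega)$ is the least $\tau$ for which there is a Lipschitz
function $v$, with maximum $1$ and zero on $\partial\Omega$, such that
$\Delta_pv\ge0$ in $\{v<1\}$ and $|\nabla v|\le\tau$ on
$\Omega\cap\partial\{v<1\}$. For $\tau=\Lambda(\Omega)$ the largest such function
is a classical solution $u$, and $K=\{u=1\}$ is a convex body of class
$C^{2,\alpha}$. By \cite{Le}, $u$ is smooth and has no critical points in
$\Omega\setminus K$, and its superlevel sets are convex.

\begin{corollary}\label{FRcor}
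Let $1<p\le n$, and let $\Omega$ be a bounded convex domain of class $C^1$. If
$n=2$, or if $\Omega$ is centrally symmetric, then
$\Lambda(\Omega)\ge\Lambda(B)$. In particular, for $n=p=2$,
$$\Lambda(\Omega)\ge e\sqrt{\pi/|\Omega|}.$$
\end{corollary}
\begin{proof}
Let $u$ be the largest solution for $\tau=\Lambda(\Omega)$. By maximality it has
the symmetries of $\Omega$. Apply Proposition \ref{poh} with $f=0$ and $M=1$, and
then Lemma \ref{sub}. The resulting $W$ equals $1$ on a ball of radius
$r(1)\ge\rho(1^-)>0$. It satisfies $\Delta_pW\ge0$ outside that ball and
$|\nabla W|=\tau$ on its boundary. Hence $\Lambda(B)\le\tau$. For $n=p=2$ one has
$\Lambda(B_R)=e/R$.
\end{proof}

\section{Counterexamples}\label{CE}

Theorem \ref{plane} restricts $f$ and Theorem \ref{convex} restricts the
geometry. The two restrictions cannot both be removed.

\begin{theorem}\label{counter}
Let $p=2$, $n\ge2$ and $N>0$. There are a smooth, bounded, positive function
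$f$, an annulus $\Omega$ and a solution $u$ of $({\rm P}_\Omega)$ such that
$\max u>N\max U_B$.
\end{theorem}
\begin{proof}
By homogeneity there is $R_*>0$ such that
\begin{equation}\label{Rstar}
\max_{0<r<R}\ r^{n-1}\int_r^Rs^{1-n}\,ds=\frac R{R_*}\quad\text{for all }R>0 .
\end{equation}
Let $r_*$ attain this maximum for $R=R_*$. For $\tau$ close to $1$, the function
$$w_\tau(r)=1-\tau r_*^{n-1}\Big|\int_{r_*}^rs^{1-n}\,ds\Big|$$
has two simple zeros $0<a_\tau<r_*<R_\tau$. They depend continuously on $\tau$,
and $R_\tau=R_*$ for $\tau=1$. We can therefore fix $\tau<1$ and $R'<R_*$ such
that $R_\tau^n-a_\tau^n<(R')^n$.

Let $\eta$ be smooth, positive on $(0,1)$ and zero elsewhere, with
$\int\eta=1/2$. Choose $\sigma\in(0,1)$ with $2\int_0^\sigma\eta=\tau^2$, and put
$$f(t)=\varepsilon+\frac1\varepsilon\,\eta\Big(\frac{t-1}\varepsilon\Big).$$

\emph{The annulus.} Let $u(r)$ solve the radial equation with
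$u(r_*)=1+\varepsilon\sigma$ and $u'(r_*)=0$. As $\varepsilon\to0$, the functions
$v(y)=(u(r_*+\varepsilon y)-1)/\varepsilon$ converge in $C^1_{\rm loc}$ to the
solution of $v''=-\eta(v)$, $v(0)=\sigma$, $v'(0)=0$. This solution crosses zero
on both sides, with $|v'|=\tau$. So $u$ crosses the level $1$ at two radii that
tend to $r_*$, with slopes that tend to $\pm\tau$. Beyond these radii
$-\Delta u=\varepsilon$, and $u$ converges to $w_\tau$. For small $\varepsilon$,
therefore, $u$ solves $({\rm P}_\Omega)$ in an annulus whose radii are close to
$a_\tau$ and $R_\tau$. We have $\max u>1$, and the radius of $B$ satisfies
$R<R'$.

\emph{The ball.} Let $U$ be a radial solution of $({\rm P}_B)$; it is decreasing
in $r$. Suppose that $U(0)>1$, and let $U(r_1)=1$. Since $-\Delta U=\varepsilon$
where $U>1+\varepsilon$, we have $U(0)\le1+\varepsilon+\varepsilon R^2/(2n)$. The
function $\frac12(U')^2+F(U)$ is nonincreasing in $r$, so
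$$U'(r_1)^2\le2\big(F(U(0))-F(1)\big)\le1+O(\varepsilon^2).$$
For $r>r_1$ we have
$r^{n-1}|U'(r)|\le r_1^{n-1}|U'(r_1)|+\varepsilon r^n/n$. Integrating and using
\eqref{Rstar},
$$1\le|U'(r_1)|\,\frac{R'}{R_*}+\frac{\varepsilon(R')^2}{2n},$$
which is false for small $\varepsilon$. Hence $U\le1$ and $f(U)=\varepsilon$. It
follows that $U_B=\varepsilon(R^2-|x|^2)/(2n)$, and $\max u/\max U_B\to\infty$ as
$\varepsilon\to0$.
\end{proof}

\begin{remark}\label{twoop}
For nondecreasing $f$, \cite[Theorem 5.1]{BM} allows the operator in $\Omega$ to
be more coercive than the one in $B$. That feature cannot be kept in Theorem
\ref{plane}. Let $f$ be smooth, positive and strictly decreasing, and let
$0<t_1<\max U_B$. Take a smooth bounded $h$ with $h=1$ on $[0,t_1]$ and $h>1$ on
$(t_1,\infty)$. Let $u$ be the radial solution of
$-{\rm div}(h(u)\nabla u)=f(u)$ in $B$ with zero boundary values. Then
$v=\int_0^uh\ge u$ satisfies $-\Delta v=f(u)\ge f(v)$, so $v\ge U_B$. The
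differential inequality is strict where $v>t_1$, so $v>U_B$ in $B$. Near
$\partial B$ we get $u^\sharp=u=v>U_B$.
\end{remark}

\section{Appendix}

We prove the elementary facts used in Lemma \ref{key}.

\begin{lemma}\label{elem}
{\rm(i)} For $0<s\le1$, the function $\delta(z)=1-(1+s)z-\frac35e^{-2z}$ has
exactly one positive zero $z_0$, and \eqref{z0} holds.

\noindent{\rm(ii)} Let $A=\sinh z-ze^{-z}$ and $Q=z\cosh z-\sinh z$. Then
$A\ge0$ on $\mathbb R$, $Q$ has the sign of $z$, and $A\ge2Q$ on $[0,1]$.
\end{lemma}
\begin{proof}
(i) The function $\delta$ is strictly concave, with $\delta(0)>0>\delta(1)$. So it
has exactly one positive zero $z_0$, and $z_0<1$. Moreover $\delta'(z_0)<0$,
which is the second inequality in \eqref{z0}. Since $\log2<0.7$,
$$\delta(\tfrac12\log2)\ge1-\log2-0.3>0,$$
and so $z_0>\frac12\log2$.

Put $z_1=\frac{9-3s}{10(1+s)}$. The derivative of $\log(1+3s)+2z_1$ with respect
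to $s$ has the sign of $3-6s+15s^2>0$. Its value at $s=0$ is $1.8>\log6$. Hence
$6e^{-2z_1}\le1+3s$, and
$$\delta(z_1)=\tfrac1{10}\big(1+3s-6e^{-2z_1}\big)\ge0 .$$
Thus $z_0\ge z_1$, which gives the last inequality in \eqref{z0}.

(ii) We have $2e^zA=e^{2z}-1-2z\ge0$. Also $Q(0)=0$ and $Q'=z\sinh z\ge0$.
Finally, let
$$J(z)=2e^z(A-2Q)=(3-2z)e^{2z}-3-4z .$$
Then $J(0)=J'(0)=0$ and $J''=(4-8z)e^{2z}$. So $J$ is convex and nonnegative on
$[0,\frac12]$. On $[\frac12,1]$ it is concave, and $J(1)=e^2-7>0$. Hence $J\ge0$
on $[0,1]$.
\end{proof}

\end{document}
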